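\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sE}{{\mathcal E}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\piet}{\pi_1^{\text{\rm \'et}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[The relative Gieseker theorem]
{An elementary proof of the relative Gieseker theorem in characteristic $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Esnault and Srinivas that a morphism of
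smooth projective varieties in characteristic $p>0$ which is trivial on \'etale
fundamental groups trivializes all stratified bundles. It uses neither
stability nor moduli spaces of bundles, and it replaces the appeal to
Hrushovski's theorem by a computation of traces over $\F_p$.
\end{abstract}
\maketitle

\section{Introduction}

On a complex projective manifold, the \'etale fundamental group detects whether
a flat bundle is trivial, by the theorem of Mal\v{c}ev and Grothendieck. In
characteristic $p>0$ the role of flat bundles is played by stratified bundles.
Gieseker \cite{Gie75} conjectured, and Esnault and Mehta \cite[Thm.~1.1]{EM10}
proved, that they are all trivial on a simply connected smooth projective
variety. The subject of this note is the relative statement, due to Esnault and
Srinivas \cite[Thm.~1.1]{ES19}, who attribute the case of irreducible
stratified bundles to Sun.

\begin{thm}\label{main}
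Let $k$ be an algebraically closed field of characteristic $p>0$, and let
$\pi:Y\to X$ be a morphism of smooth projective $k$-varieties. Assume that every
finite \'etale cover of $X$ pulls back to a completely split cover of $Y$. Then
$\pi^*\M$ is trivial for every stratified bundle $\M$ on $X$.
\end{thm}

In other words, if $\piet(Y)\to\piet(X)$ is trivial, then so is
$\pi_1^{\rm strat}(Y)\to\pi_1^{\rm strat}(X)$. The theorem of Esnault and Mehta
is the case $\pi={\rm id}$.

The proof in \cite{ES19} treats irreducible objects on the moduli space of stable
bundles, and then extensions by a second argument. Sun \cite{Sun19} treats both
at once, after constructing Simpson's moduli space of framed semistable sheaves
in characteristic $p$. Both proofs rest on geometric invariant theory, on
Langer's boundedness theorem \cite{Lan04}, and on Hrushovski's theorem
\cite[Cor.~1.2]{Hru04}, whose geometric proof by Varshavsky \cite{Var18} uses
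alterations and the Weil conjectures. For later developments see
\cite{BKP25}, \cite{SZ25}, \cite{LZ25} and \cite{Lan25}. The introduction of
\cite{Lan25} discusses the dependence of the subject on these tools.

We use none of the three. There are two points. First, Frobenius pull-back need
not define a map on the space of parameters; a correspondence is enough. So any
family of finite type will do, and we may delete from it, at the outset, all
bundles which become trivial on $Y$. A counterexample to Theorem~\ref{main} then
gives an infinite path in a correspondence with no cycle over $\Fbar$. The
pigeonhole principle shows that this contradicts the following statement (see
Section~\ref{sec:red}).

\begin{thm}\label{frob}
Let $f,g:A\to B$ be injective homomorphisms of finitely generated
$\F_p$-algebras which are domains. Then there are a power $q>1$ of $p$ and a
ring homomorphism $\xi:B\to\Fbar$ such that $\xi(f(a))=\xi(g(a))^q$ for all
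$a\in A$.
\end{thm}

This statement is not new: it is a qualitative form of Hrushovski's theorem.
The second point is that it has a short proof by commutative algebra, based on
the identity ${\rm Tr}(uv)={\rm Tr}(vu)$. We give it in
Sections~\ref{sec:graded} and~\ref{sec:gen}, which are independent of the rest.
Apart from standard foundations, the results we quote are Kleiman's boundedness
criterion, Grothendieck's specialization theorem, and the Lange--Stuhler theorem.
They are stated in Section~\ref{sec:prop}.

\medskip

{\it Sources of the ideas.} The plan of specializing to Frobenius periodic
bundles over $\Fbar$, and with it Lemma~\ref{periodic}, comes from \cite{EM10}
and \cite{ES19}. Borisov and Sapir \cite{BS05} gave an elementary proof of the
case of Theorem~\ref{frob} arising from polynomial self-maps of affine space, and
Lemma~\ref{uniform} adapts an idea from their Section~3. Lemma~\ref{test} is a
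form of the existence of test elements, due to Hochster and Huneke
\cite[\S6]{HH90}. Lemma~\ref{trace} was suggested by the trace formulas modulo
$p$ for Cartier operators, as in \cite{And00}.

\section{Some properties of stratified bundles and of families}\label{sec:prop}

We write $F$ for the absolute Frobenius of any $\F_p$-scheme. It commutes with
all morphisms. By Katz's theorem \cite[Thm.~1.3]{Gie75}, a stratified bundle on
a smooth $k$-variety is the same as a sequence $\M=(E_n,\sigma_n)_{n\ge0}$ of
vector bundles $E_n$ and isomorphisms $\sigma_n:F^*E_{n+1}\to E_n$. It is
trivial if the $E_n$ have global frames which correspond under the $\sigma_n$.
The first lemma goes back to \cite{Gie75}.

\begin{lemma}\label{trivial}
Let $(E_n,\sigma_n)$ be a non-trivial stratified bundle on a smooth projective
$k$-variety $Y$. Then the vector bundle $E_n$ is non-trivial for all large $n$.
\end{lemma}

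\begin{proof}
Otherwise all the $E_n$ are trivial, since $E_n$ is trivial whenever $E_{n+1}$
is. The $p$-linear map $H^0(Y,E_{n+1})\to H^0(Y,E_n)$ induced by $\sigma_n$ then
takes a basis to a basis, so it is bijective as $k$ is perfect. Hence a frame of
$E_0$ lifts to compatible frames of all the $E_n$.
\end{proof}

Let $X$ be a smooth projective $k$-variety of dimension $d$, with a very ample
line bundle $\sO_X(1)$. Fix successive smooth hyperplane sections
$X=X_d\supset\dots\supset X_0$, with $\dim X_i=i$. We use Kleiman's criterion in
the following form \cite[Thm.~1.7.8, Lem.~1.7.6]{HL10}. If the members $E$ of a
set of vector bundles on $X$ have the same Hilbert polynomial, and the numbers
$h^0(X_i,E|_{X_i})$ are bounded, then all the $E$ are quotients of one coherent
sheaf.

\begin{lemma}\label{bounded}
Let $(E_n,\sigma_n)$ be a stratified bundle on $X$. There are a $k$-scheme $T$
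of finite type and a vector bundle $\sE$ on $X\times_kT$ such that, for all large
$n$, one has $E_n\cong\sE_{v_n}$ for some $v_n\in T(k)$.
\end{lemma}

\begin{proof}
Let $r$ be the rank. By the splitting principle,
$\ch_i(E_n)=p^{-ni}\ch_i(E_0)$ in the rational Chow ring. By Riemann--Roch, for
fixed $m$ the integer $\chi(E_n(m))$ therefore tends to $r\chi(\sO_X(m))$ as
$n\to\infty$, and so equals it for large $n$. Taking $m=0,\dots,d$, we see that
the Hilbert polynomial of $E_n$ is eventually constant.

For $i\ge1$, pull-back by $F^n$ gives an injection
\[
H^0\bigl(X_i,E_n(-1)|_{X_i}\bigr)\hookrightarrow
H^0\bigl(X_i,E_0(-p^n)|_{X_i}\bigr),
\]
and the right hand side vanishes for large $n$. For such $n$, restriction of
sections of $E_n$ from $X_i$ to $X_{i-1}$ is injective. Thus
$h^0(X_i,E_n|_{X_i})\le r\deg X$ for all $i$. By Kleiman's criterion, these $E_n$
define points of one projective Quot scheme. Take for $T$ its open subscheme of
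locally free quotients, and for $\sE$ the universal quotient.
\end{proof}

\begin{lemma}\label{isom}
Let $P\to T$ be a flat projective morphism of Noetherian schemes, and let $E,E'$
be vector bundles on $P$. The functor $T'\mapsto{\rm Isom}(E_{T'},E'_{T'})$ is
represented by a $T$-scheme of finite type. In particular, the geometric points
$v$ of $T$ with $E_v\cong E'_v$ are those lying over a certain constructible
subset.
\end{lemma}

\begin{proof}
Homomorphisms are represented by an affine $T$-scheme of finite type
\cite[7.7.6]{EGAIII}. Isomorphisms form an open subscheme, as $P\to T$ is proper.
Its image in $T$ is constructible by Chevalley's theorem.
\end{proof}

Let $\pi$ be as in Theorem~\ref{main}. By a {\em model} of $\pi$ we mean a
morphism $\pi_W:Y_W\to X_W$ of smooth projective $W$-schemes with geometrically
connected fibers, whose base change to $k$ is $\pi$. Here $W$ is the spectrum of
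a finitely generated subring of $k$.

\begin{lemma}\label{periodic}
Let $\pi_W$ be a model of $\pi$, let $w\in W(\Fbar)$, and let $E$ be a vector
bundle on $X_w$ with $F^{m*}E\cong E$ for some $m\ge1$. Then $\pi_w^*E$ is
trivial.
\end{lemma}

\begin{proof}
By \cite[X, Cor.~1.8, Cor.~2.4]{SGA1}, there are surjective specialization
homomorphisms $\piet(Y)\to\piet(Y_w)$ and $\piet(X)\to\piet(X_w)$. By their
construction they are compatible with $\pi$ and $\pi_w$, up to conjugation. Since
$\piet(Y)\to\piet(X)$ is trivial, so is $\piet(Y_w)\to\piet(X_w)$. Hence $\pi_w$
factors through every finite \'etale cover of $X_w$. Finally, the Lange--Stuhler
theorem \cite[Satz~1.4]{LS77} says that a bundle with $F^{m*}E\cong E$ becomes
trivial on some finite \'etale cover.
\end{proof}

\section{Reduction to Theorem~\ref{frob}}\label{sec:red}

In this section we grant Theorem~\ref{frob} and deduce Theorem~\ref{main}.

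Let $s,t:\Gamma\to T$ be two morphisms of schemes of finite type over $\F_p$.
For a field $K$, we view $\Gamma(K)$ as the set of edges of a directed graph with
vertex set $T(K)$, the edge $\gamma$ going from $s(\gamma)$ to $t(\gamma)$. A
{\em path over $K$} is a sequence of edges $\gamma_0,\gamma_1,\dots$ with
$t(\gamma_n)=s(\gamma_{n+1})$; repetitions are allowed. A {\em cycle} is a
non-empty finite path which ends where it starts.

\begin{prop}\label{cycle}
If there is an infinite path over some field, then there is a cycle over $\Fbar$.
\end{prop}

\begin{proof}
Let $(\gamma_n)_{n\ge0}$ be the path, and put $v_n=s(\gamma_n)$. Call
$J\subset\N$ {\em large} if its upper density
$\limsup_n|J\cap[0,n)|/n$ is positive. Translates of large sets are large, and if
a finite union is large, then so is one of its members.

Let $Z\subset T$ be minimal among the closed subsets for which
$J=\{n:v_n\in Z\}$ is large. Then $Z$ is irreducible. Choose an integer $M$ such
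that the upper density of $J$ exceeds $1/M$. The $n\in J$ for which none of
$n+1,\dots,n+M$ lies in $J$ have upper density at most $1/M$. So for some
$1\le m\le M$, the set $\{n:v_n,v_{n+m}\in Z\}$ is large.

Let $\Gamma_m=\Gamma\times_T\dots\times_T\Gamma$ be the scheme of paths of length
$m$, with its end point maps $s,t:\Gamma_m\to T$. Let $C$ be minimal among the
closed subsets of $s^{-1}(Z)\cap t^{-1}(Z)\subset\Gamma_m$ which contain
$(\gamma_n,\dots,\gamma_{n+m-1})$ for a large set of $n$. Then $C$ is irreducible.
Each of $\overline{s(C)}$ and $\overline{t(C)}$ contains $v_n$ for a large set of
$n$, and so equals $Z$. With the reduced structures, $s,t:C\to Z$ are thus
dominant morphisms of integral schemes.

Choose a non-empty affine open $\Spec A\subset Z$, and a non-empty affine open
$\Spec B\subset C$ which both $s$ and $t$ map into $\Spec A$. Theorem~\ref{frob}
gives $\xi\in C(\Fbar)$ with $t(\xi)=\Phi(s(\xi))$, where $\Phi$ denotes the
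action on $\Fbar$-points of an automorphism $a\mapsto a^q$ of $\Fbar$. As $s$ and
$t$ commute with $\Phi$, each of the paths $\xi,\Phi\xi,\Phi^2\xi,\dots$ ends where
the next one starts. As $\xi$ is defined over a finite field, $\Phi^j\xi=\xi$ for
some $j\ge1$. The first $j$ of these paths form a cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\M=(E_n,\sigma_n)$, and suppose that $\pi^*\M$ is not trivial. By
Lemmas~\ref{trivial} and~\ref{bounded}, after dropping finitely many terms, no
$\pi^*E_n$ is trivial and all the $E_n$ occur in one family of finite type over
$k$. Spread out $\pi$ and this family. We obtain a model $\pi_W$, a $W$-scheme $T$
of finite type, and a vector bundle $\sE$ on $X_W\times_WT$, such that
$E_n\cong\sE_{v_n}$ for points $v_n\in T(k)$ lying over the given $k$-point of $W$.

By Lemma~\ref{isom}, the locus in $T$ where the pull-back of $\sE$ to
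$Y_W\times_WT$ has non-trivial geometric fibers is constructible. It contains all
the $v_n$. Partition it into finitely many locally closed subschemes, and replace
$T$ by their disjoint union. Now
\begin{equation}\label{nontriv}
\text{$\pi_w^*\sE_v$ is non-trivial for every geometric point $v$ of $T$,}
\end{equation}
where $w$ is the image of $v$ in $W$.

Let $(s,t):\Gamma\to T\times_WT$ be the scheme of isomorphisms between the
bundles ${\rm pr}_1^*\sE$ and $F^*{\rm pr}_2^*\sE$ on $X_W\times_WT\times_WT$.
Both $T$ and $\Gamma$ are of finite type over $\F_p$. Since $F$ commutes with all
morphisms, two geometric points $v,v'$ of $T$ are joined by an edge from $v$ to
$v'$ exactly when they have the same image $w$ in $W$ and
$\sE_v\cong F^*\sE_{v'}$ on $X_w$.

Thus the $v_n$ are the vertices of an infinite path over $k$. By
Proposition~\ref{cycle} there is a cycle over $\Fbar$, of length $m$ say. Its
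vertices lie over a single $w\in W(\Fbar)$, and any one of them, $v$, satisfies
$\sE_v\cong F^{m*}\sE_v$. By Lemma~\ref{periodic}, $\pi_w^*\sE_v$ is trivial. This
contradicts \eqref{nontriv}.
\end{proof}

\section{Proof of Theorem~\ref{frob} in the graded case}\label{sec:graded}

In this section $S$ is an $\N$-graded domain over $\F_p$, and $R\subset S$ is the
subring generated by elements $x_1,\dots,x_N$ of degree $1$. We assume that $S$ is
a finite $R$-module. We fix an integer $e\ge1$ and an injective ring homomorphism
\[
f:R\to S\quad\text{with}\quad f(R_j)\subset S_{ej}\ \text{ for all }j.
\]
We write $[b]_j$ for the component of degree $j$ of $b\in S$, and put $R_j=S_j=0$
for $j<0$. The letter $q$ always denotes a power of $p$. Define the ideal
\[
I_q=\bigl(x_1^q-f(x_1),\dots,x_N^q-f(x_N)\bigr)\subset S.
\]
Then $f(a)\equiv a^q\bmod I_q$ for all $a\in R$, both sides being ring
homomorphisms in $a$. The graded form of Theorem~\ref{frob} is the following.

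\begin{prop}\label{graded}
Let $u\in R$ be non-zero and homogeneous. Then there are arbitrarily large $q$
for which $u$ is not nilpotent in $S/I_q$.
\end{prop}

We first show that if this fails, then a single element lies in $I_q$ for all
large $q$.

\begin{lemma}\label{uniform}
Suppose that a non-zero homogeneous $u\in R$ is nilpotent in $S/I_q$ for all
large $q$. Then there is a non-zero homogeneous $c\in R$ with $c\in I_q$ for all
large $q$.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_M$ be homogeneous generators of the $R$-module $S$, and let
$q>\max(e,M)$. An element $b_jx^\alpha$ with some $\alpha_i\ge q$ is congruent
modulo $I_q$ to an element of smaller degree. So $S/I_q$ is spanned over $\F_p$ by
the $b_jx^\alpha$ with all $\alpha_i<q$, and its dimension is at most
$Mq^N\le q^{N+1}$. Hence $u^{q^{N+1}}\in I_q$ for all large $q$.

Since $S$ is a domain which is integral over $R$, every non-zero homogeneous
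element of $S$ divides a non-zero homogeneous element of $R$. Put $c_0=u$, and
choose inductively a non-zero homogeneous $c_{j+1}\in R\cap f(c_j)S$. These choices
do not involve $q$. As $f(c_j)\equiv c_j^q\bmod I_q$, induction gives
$c_j\in u^{q^j}S+I_q$. Take $c=c_{N+1}$.
\end{proof}

We shall exclude such an element $c$ by means of the following maps.

\begin{defn}
A {\em Cartier map of level $q$} is an additive map $\varphi:S\to R$ such that
$\varphi(a^qb)=a\varphi(b)$ for all $a\in R$ and $b\in S$.
\end{defn}

\begin{lemma}\label{trace}
Let $q>e$, let $c\in I_q$ be homogeneous, and let $\varphi$ be a Cartier map of
level $q$. Then for every $l$, the $\F_p$-linear endomorphism
$a\mapsto[\varphi(cf(a))]_l$ of $R_l$ has trace $0$.
\end{lemma}

\begin{proof}
For $b\in S$ and $j\in\Z$, let $\lambda_j(b)$ be the trace of the endomorphism
$a\mapsto[\varphi(bf(a))]_j$ of the finite dimensional space $R_j$. It is additive
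in $b$. For $x\in R_1$, consider the two maps
\[
R_j\to R_{j+1},\ a\mapsto xa,\qquad\quad
R_{j+1}\to R_j,\ a\mapsto[\varphi(bf(a))]_j.
\]
Their composites are $a\mapsto[\varphi(bf(x)f(a))]_j$ on $R_j$, and
$a\mapsto[\varphi(bx^qf(a))]_{j+1}$ on $R_{j+1}$. These have the same trace, that is,
\begin{equation}\label{shift}
\lambda_j(bf(x))=\lambda_{j+1}(bx^q).
\end{equation}
Define an additive map $\lambda:S\to\F_p$ by the finite sum
\[
\lambda(b)=\sum_{j\in\Z}\lambda_{l+j}\bigl([b]_{\deg c+j(q-e)}\bigr).
\]
If $b$ is homogeneous of degree $n$, then $bf(x)$ and $bx^q$ are homogeneous of
degrees $n+e$ and $(n+e)+(q-e)$. So \eqref{shift} gives
$\lambda(bf(x))=\lambda(bx^q)$. Thus $\lambda$ vanishes on $I_q$, and
$\lambda_l(c)=\lambda(c)=0$.
\end{proof}

The next lemma provides many Cartier maps. It is essential that $\tau$ does not
depend on $\Delta$.

\begin{lemma}\label{test}
There is a non-zero $\tau\in R$ with the following property. For every non-zero
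$\Delta\in S$ and all large $q$, there is a Cartier map $\psi$ of level $q$ with
$\psi(\Delta)=\tau$.
\end{lemma}

\begin{proof}
Let $K$ be the fraction field of $R$. As $\F_p$ is perfect, we can choose among
the $x_i$ a separating transcendence basis $y=(y_1,\dots,y_d)$ of $K/\F_p$. The
monomials $y^\alpha$ with $0\le\alpha_i<q$ form a basis of $K$ over its subfield
$K^q$. Define additive maps $\Lambda_{q,\alpha}:K\to K$ by
\[
b=\sum_\alpha\Lambda_{q,\alpha}(b)^q\,y^\alpha .
\]
They satisfy $\Lambda_{q,\alpha}(a^qb)=a\Lambda_{q,\alpha}(b)$ for $a,b\in K$, and
$\Lambda_{pq,\,p\alpha+\beta}=\Lambda_{q,\alpha}\circ\Lambda_{p,\beta}$.

Since $R$ is a finite module over its subring $R^p$, there is a non-zero
$\theta\in R$ with $\Lambda_{p,\beta}(R)\subset\theta^{-1}R$ for all $\beta$. Then
\[
\Lambda_{p,\beta}(\theta^{-2}R)\subset\Lambda_{p,\beta}(\theta^{-p}R)
=\theta^{-1}\Lambda_{p,\beta}(R)\subset\theta^{-2}R.
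\]
Put $\tau=\theta^2$. By iteration, $\tau\Lambda_{q,\alpha}(R)\subset R$ for all $q$
and $\alpha$.

Given $\Delta$, choose a $K$-linear form $\rho$ on the fraction field of $S$ with
$\rho(\Delta)=1$. As $S$ is finite over $R$, there is a non-zero $P\in R$ with
$P\rho(S)\subset R$. As $R$ is algebraic over $\F_p[y]$, we may replace $P$ by a
non-zero multiple lying in $\F_p[y]$. We scale it so that some monomial $y^\alpha$
has coefficient $1$. For $q>\deg P$ we then have $\Lambda_{q,\alpha}(P)=1$, and
$\psi(b)=\tau\Lambda_{q,\alpha}(P\rho(b))$ is the required map.
\end{proof}

Recall that for a finite additive subgroup $V\subset S$, the polynomial
$L_V(z)=\prod_{v\in V}(z-v)$ is an $S$-linear combination of the $z^{p^j}$. This
follows by induction from $L_{V+\F_pw}=L_V^p-L_V(w)^{p-1}L_V$ for $w\notin V$.

\begin{proof}[Proof of Proposition~\ref{graded}]
Suppose that the proposition fails, and take $c$ and $\tau$ as in
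Lemmas~\ref{uniform} and~\ref{test}. Choose $l$ with $[\tau]_l\ne0$, and write
$R_l=\F_p\cdot[\tau]_l\oplus H$. Put
\[
L(z)=\prod_{a\in H}\bigl(z-cf(a)\bigr)=\sum_{j=0}^m\beta_jz^{p^j},
\qquad \Delta=L\bigl(cf([\tau]_l)\bigr).
\]
Here $\beta_j\in S$, and $\Delta\neq0$ because $S$ is a domain, $c\ne0$ and $f$ is
injective. Take $q$ so large that there is a Cartier map $\psi$ of level $q$ with
$\psi(\Delta)=\tau$, and that $q/p^j>e$ and $c\in I_{q/p^j}$ for $0\le j\le m$.
Consider the $\F_p$-linear map
\[
\Pi:R_l\to R_l,\qquad a\mapsto\bigl[\psi\bigl(L(cf(a))\bigr)\bigr]_l .
\]
It kills $H$ and fixes $[\tau]_l$, so its trace is $1$. On the other hand,
\[
\Pi(a)=\sum_{j=0}^m[\varphi_j(cf(a))]_l,\qquad\text{where}\quad
\varphi_j(b)=\psi\bigl(\beta_jb^{p^j}\bigr).
\]
Each $\varphi_j$ is a Cartier map of level $q/p^j$. By Lemma~\ref{trace}, the trace
of $\Pi$ is $0$, a contradiction.
\end{proof}

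\section{Proof of Theorem~\ref{frob} in the general case}\label{sec:gen}

It remains to homogenize. Let $f,g:A\to B$ be as in Theorem~\ref{frob}. The ring
$B$ has the same transcendence degree over $f(A)$ as over $g(A)$. Adjoin that many
variables to $A$, and extend $f$ and $g$ by sending the variables to transcendence
bases, chosen in $B$, over $f(A)$ and $g(A)$ respectively. Both maps remain
injective. So we may assume that $g$ is an inclusion $A\subset B$ and that $B$ is
algebraic over $A$.

Choose ring generators $a_1=1,a_2,\dots,a_N$ of $A$, and ring generators
$b_1,\dots,b_M$ of $B$ which include all the $f(a_i)$. Grade $B[z]$ by the degree
in $z$, and put
\[
R=\F_p[a_1z,\dots,a_Nz]\subset B[z].
\]
For every $a\in A$, one has $az^j\in R$ for all large $j$. Choose a non-zero
$h\in A$ such that all the $hb_i$ are integral over $A$. If $e\ge1$ is large
enough, then $u=hz^e$ lies in $R$, and all the $ub_i$ are integral over $R$. Indeed,
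multiplying a monic equation of degree $n$ for $hb_i$ by $z^{ne}$ gives a monic
equation for $ub_i$ with coefficients in $R$. Hence
\[
S=R[ub_1,\dots,ub_M]\subset B[z]
\]
is a graded domain which is finite over $R$, and $B\subset S[1/u]$.

Extend $f$ to $\tilde f:A[z]\to B[z]$ by $z\mapsto u$. This homomorphism is
injective, and $\tilde f(a_iz)=uf(a_i)\in S_e$. So it restricts to a map $R\to S$ as
in Section~\ref{sec:graded}. By Proposition~\ref{graded}, the finitely generated
$\F_p$-algebra $(S/I_q)[1/u]$ is non-zero for some $q>1$. By the Nullstellensatz,
there is a homomorphism $\xi:S[1/u]\to\Fbar$ which kills $I_q$. This means that
\[
\xi(a_i)^q\,\xi(z)^q=\xi(f(a_i))\,\xi(u)\qquad(1\le i\le N).
\]
The case $i=1$ reads $\xi(z)^q=\xi(u)$, and $\xi(u)\neq0$. Therefore
$\xi(f(a_i))=\xi(a_i)^q$ for all $i$, and the restriction of $\xi$ to $B$ is as
required. This proves Theorem~\ref{frob}, and with it Theorem~\ref{main}. \qed

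\end{document}
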